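\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\xr}{x_{\rm r}}
\newcommand{\zr}{z_{\rm r}}
\newcommand{\xs}{x_{\rm s}}
\newcommand{\xS}{x^{\rm S}}
\newcommand{\zS}{z^{\rm S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Diffraction-Limited Correlation Imaging\\
in a Random Waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

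\begin{document}
\maketitle

\begin{abstract}
We revisit the imaging of a point reflector by a passive array in a weakly
random waveguide. Ammari, Garnier and Jing found that migrating the cross
correlations of the data gives a focal spot of the size of the wavelength,
even for an array that covers a small part of the cross section. We prove
their formula by expanding the mean image in the Fourier coefficients of the
aperture. The zeroth coefficient gives the focal spot, and all other terms
are small oscillatory sums. The proof yields an explicit error bound for
arbitrary positions of the array, the reflector and the search point. It
also shows how small the wavelength must be, and examples show that a
condition of this kind cannot be omitted.
\end{abstract}

%%%%%%%%%%%%%%%
\section{Introduction}

A wave that travels far enough in a random waveguide loses its coherence,
and its energy spreads evenly over the propagating modes
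\cite[Chapter 20]{FGPS}, \cite{GP07}. Such a wave can still be used to image
a reflector if a passive array is placed nearby and the cross correlations
of its records are migrated. This is the virtual source method of
\cite{BC}, analyzed for open media in \cite{GP12}.

The waveguide case is due to Ammari, Garnier and Jing \cite{AGJ}. Consider a
guide of width $a$, an array $(a_1,a_2)$, and a reflector at $(\xr,\zr)$,
with ranges measured from the array. Their main result
\cite[Proposition 5.3]{AGJ} gives the mean image at a search point
$(\xS,\zS)$ for the wavelength $\lambda=2\pi/k$. If $a_2-a_1\gg\lambda$ and
$\zr,\zS\gg a$, then
\begin{equation}\label{eq:main}
\E[\I_{\rm LA}]\simeq P_2\,\Re\big(F_2(\xi,\eta)^2\big),\qquad
F_q(\xi,\eta)=\int_{-\pi/2}^{\pi/2}\cos^q\theta\,
e^{i(\eta\cos\theta+\xi\sin\theta)}\,d\theta .
\end{equation}
Here $\xi=k(\xr-\xS)$, $\eta=k(\zr-\zS)$, and $P_2$ is an explicit
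amplitude. The shape of the spot is thus independent of the aperture.

The derivation in \cite{AGJ}, which is the only one we know, is formal. It
expands products of four sines, removes a remainder by a two-scale argument,
and linearizes the modal wavenumbers. Two Poisson formulas then produce
Dirac combs that describe the mirror images of the array. The sum over these
images is evaluated for a centered array and a centered reflector. Two
further contributions to the image are discarded by separate arguments.

Our proof avoids this computation. The right-hand side of \eqref{eq:main}
already comes from the diagonal of the modal sum, exactly as for a full
array, so the other terms only have to be bounded. One lemma bounds them
all, including the two further contributions. Near the reflector, an
integration by parts makes the condition $\zr\gg a$ uniform in the aperture.
The result is Theorem \ref{thm:LA}.

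Some care is needed with the symbols $\gg$. In \cite{AGJ} the number $N$ of
modes is taken large first, and then $\zr/a$. Theorem \ref{thm:LA} proves
\eqref{eq:main} in this order of limits for every aperture. It also covers
joint limits, with relative apertures down to $N^{-1/4}$ up to a logarithm.
If $(a_2-a_1)/\lambda$ and $\zr/a$ are allowed to grow with no relation
between the parameters, then \eqref{eq:main} is false. Proposition
\ref{prop:sharp} shows this, and shows that the exponent $1/4$ is optimal.

Several ingredients are borrowed. The model, the functionals, the appearance
of a square in the mean image, and the grouping of mode pairs by their
difference come from \cite{AGJ}. The Toeplitz-minus-Hankel form of the Gram
matrix of an array is used in \cite{TMP,G20} to study the recovery of mode
amplitudes. Proving equidistribution one Fourier coefficient at a time goes
back to Weyl, and is standard for dispersive equations on the torus; see for
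instance \cite{Macia}. The basic estimate for exponential sums is van der
Corput's, and we recall its proof. Like \cite{AGJ}, we take the moments of
the random transfer matrix from the earlier works \cite{FGPS,GP07}. No
result proved in \cite{AGJ} is assumed.

Section \ref{sec:model} describes the model. Section \ref{sec:func} defines
the imaging functionals and computes their means exactly. Section
\ref{sec:res} proves the resolution formulas, first for a full array and
then for a limited one. Section \ref{sec:stab} treats statistical stability
for an arbitrary aperture, and Section \ref{sec:concl} concludes.

%%%%%%%%%%%%%%%
\section{Mathematical Setting of the Imaging Problem}\label{sec:model}

\subsection{The random waveguide}

The waveguide is $(0,a)\times\R$ with Dirichlet walls. At frequency $\omega$
and wavenumber $k$, its propagating modes are described by
\[
\phi_j(x)=\sqrt{\frac2a}\,\sin\frac{\pi jx}{a},\qquad
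\beta_j=\sqrt{k^2-\frac{\pi^2j^2}{a^2}},\qquad
1\le j\le N=\Big\lfloor\frac{ka}{\pi}\Big\rfloor .
\]
We assume that $N\ge3$ and that no mode is at cutoff, i.e.\
$ka/\pi\notin\Z$.

A time-harmonic point source has cross range $\xs\in(0,a)$. At distance
$\zeta$ from the source plane, the squared index of refraction is
$1+\eps\nu(x,\zeta)$. The field $\nu$ is bounded and centered, and it is
stationary and mixing in $\zeta$ as in \cite[Chapter 20]{FGPS}. The array
lies at $\zeta=L/\eps^2$. In the forward scattering approximation, the
transfer matrix from the source to the array is $T^\eps=T(L/\eps^2)$, where
\[
T'=\eps HT,\quad T(0)=\mathrm{Id},\quad
H_{jl}(\zeta)=\frac{ik^2e^{i(\beta_l-\beta_j)\zeta}}{2\sqrt{\beta_j\beta_l}}
\int_0^a\phi_j(x)\phi_l(x)\nu(x,\zeta)\,dx .
\]
It is unitary. In terms of the range $z=\zeta-L/\eps^2$, the primary field
near the array is
\begin{equation}\label{eq:primary}
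p_{\rm p}(x,z)=\sum_{j=1}^N\frac{w_j}{\sqrt{\beta_j}}\phi_j(x)e^{i\beta_jz},
\qquad
w_j=e^{i\beta_jL/\eps^2}\sum_{l=1}^NT^\eps_{jl}
\frac{\phi_l(\xs)}{2i\sqrt{\beta_l}} .
\end{equation}

All expectations are taken in the equipartition regime. That is, $\E[X]=c$
means that the distance from the mean of $X$ to $c$ vanishes under
$\lim_{L\to\infty}\limsup_{\eps\to0}$, the other parameters being fixed. We
assume that the matrix of power coupling rates between the modes is
irreducible. Then $\E[\overline{T^\eps_{jm}}T^\eps_{ln}]
=\delta_{jl}\delta_{mn}/N$, by \cite[Propositions 20.6 and 20.8]{FGPS} or
\cite[Section 6]{GP07}. Therefore
\begin{equation}\label{eq:equi}
\E[\overline{w_j}w_l]=\frac\Phi4\,\delta_{jl},\qquad
\Phi=\frac1N\sum_{j=1}^N\frac{\phi_j(\xs)^2}{\beta_j}.
\end{equation}
The resolution analysis uses nothing else about the random medium.

\subsection{The point reflector}

The reflector has position $(\xr,\zr)\in(0,a)\times(0,\infty)$ and
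reflectivity $\sigma_{\rm r}$. We write
$\sigma=\omega^2\sigma_{\rm r}\in(0,1]$ for its dimensionless strength. In
the Born approximation, the field that it returns to the plane $z=0$ is
\begin{equation}\label{eq:secondary}
p_{\rm s}(x)=\frac{i\sigma}2\,p_{\rm p}(\xr,\zr)\,G(x),\qquad
G(x)=\sum_{j=1}^N\frac{\phi_j(x)\phi_j(\xr)}{\beta_j}e^{i\beta_j\zr}.
\end{equation}
Equations \eqref{eq:primary} and \eqref{eq:secondary} are the data model of
\cite{AGJ}.

%%%%%%%%%%%%%%%
\section{The Correlation-Based Functionals}\label{sec:func}

\subsection{Migration of the cross correlations}

The array is an interval $\sA=(a_1,a_2)\subset(0,a)$, with relative aperture
$\rho=(a_2-a_1)/a$. Write $p_{\rm p}(x)=p_{\rm p}(x,0)$. To first order in
$\sigma$, the cross correlation of the records is
$\Cc(\tau,x_1,x_2)=e^{-i\omega\tau}\Cc_0(x_1,x_2)$, where
\[
\Cc_0=\overline{p_{\rm p}}\otimes p_{\rm p}
+\overline{p_{\rm p}}\otimes p_{\rm s}
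+\overline{p_{\rm s}}\otimes p_{\rm p},\qquad
(f\otimes g)(x_1,x_2)=f(x_1)g(x_2).
\]
For $q\in\{1,2\}$, let $D_q$ be the operator that multiplies
$\phi_j\otimes\phi_l$ by $\beta_j^q\beta_l^q$, and set
\begin{multline*}
\I_q=\sum_\pm\frac{\mp i}{N^2}\sum_{j,l=1}^N\phi_j(\xS)\phi_l(\xS)\\
\times\iint_{\sA^2}\phi_j(x_1)\phi_l(x_2)\,
D_q\Cc\Big(\pm\frac{(\beta_j+\beta_l)\zS}{\omega},x_1,x_2\Big)dx_1dx_2 .
\end{multline*}
The full aperture functional $\I_{\rm FA}$ of \cite{AGJ} is $\I_1$ with
$\sA=(0,a)$. The limited aperture functional $\I_{\rm LA}$ is $\I_2$. It
needs data on $\sA$ only, because
$D_2=(\partial_{x_1}^2+k^2)(\partial_{x_2}^2+k^2)$. Carrying out the sums
gives
\begin{equation}\label{eq:I}
\I_q=-\frac2{N^2}\iint_{\sA^2}\Im(u\otimes u)\,D_q\Cc_0,\qquad
u(x)=\sum_{j=1}^N\phi_j(x)\phi_j(\xS)e^{i\beta_j\zS}.
\end{equation}

\subsection{The mean image}

By \eqref{eq:equi} we have
$\E[\overline{p_{\rm p}}(x)p_{\rm p}(\xr,\zr)]=\frac\Phi4G(x)$. Hence
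\begin{gather*}
\E[D_q\Cc_0]=\frac\Phi4\Big(\sum_{j=1}^N\beta_j^{2q-1}\phi_j\otimes\phi_j
-\sigma\Im(v\otimes v)\Big),\\
v(x)=\sum_{j=1}^N\beta_j^{q-1}\phi_j(x)\phi_j(\xr)e^{i\beta_j\zr}.
\end{gather*}
We insert this in \eqref{eq:I} and use
$2\Im X\Im Y=\Re(X\overline Y-XY)$. The result is the identity
\begin{equation}\label{eq:mean}
\frac{\E[\I_q]}{P_q}
=\frac{\Re(K^2-\widetilde K^2)}{\rho^2}-\frac{\Im B}{\sigma\rho^2},
\qquad P_q=\frac{\sigma\Phi k^{2q}\rho^2}{16\pi^2N^2},
\end{equation}
with the dimensionless quantities
\[
K=\frac{2\pi}{k^q}\int_\sA v\overline u,\qquad
\widetilde K=\frac{2\pi}{k^q}\int_\sA vu,\qquad
B=\frac{8\pi^2}{k^{2q}}\sum_{j=1}^N\beta_j^{2q-1}
\Big(\int_\sA u\phi_j\Big)^2 .
\]
The term $B$ is the background created by the primary field. To prove
\eqref{eq:main} we must show that $K\approx\rho F_2$ and that $\widetilde K$
and $B$ are negligible.

%%%%%%%%%%%%%%%
\section{Resolution Analysis}\label{sec:res}

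We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with an absolute constant
$C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The errors are expressed
through
\[
Z=\max(a,\zr,\zS),\quad d=\min(\xr,a-\xr),\quad
\delta=\frac Z{Nd},\quad R=1+|\xi|+|\eta| .
\]
For a fixed geometry, $\delta$ is of order $1/N$. In Section \ref{sec:sums}
and in all proofs we choose the unit of length so that $a=\pi$. Then
$N=\lfloor k\rfloor$,
\[
\beta_j=\beta(j)=k\,b(j/k),\qquad
\beta(t)=\sqrt{k^2-t^2},\qquad b(s)=\sqrt{1-s^2},
\]
and each of $1/k$, $1/(kd)$ and $Z/k$ is $O(\delta)$.

\subsection{Reduction to modal sums}\label{sec:sums}

The Fourier coefficients $\chi_n=\frac1\pi\int_\sA\cos(nx)\,dx$ of the
aperture satisfy
\begin{equation}\label{eq:chi}
\chi_0=\rho,\qquad|\chi_n|\le\min(\rho,1/|n|),\qquad
\sum_{|n|\le2N}|\chi_n|\lesssim\log N .
\end{equation}
Extend the modes to all $|j|\le N$ by the same formulas, so that $\phi_j$ is
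odd and $\beta_j$ is even in $j$. Since
$\int_\sA\phi_j\phi_l=\chi_{l-j}-\chi_{l+j}$, we get
\[
\int_\sA u\phi_j=\sum_n\chi_n\,\phi_{j+n}(\xS)e^{i\beta_{j+n}\zS}.
\]
Here and below, sums run over the integers for which all mode indices lie in
$[-N,N]$. The left-hand side is odd in $j$, so the sums over $1\le j\le N$
in $K$, $\widetilde K$ and $B$ equal half the sums over $|j|\le N$. Thus
\begin{equation}\label{eq:expand}
K=\sum_n\chi_nS_n,\qquad
\widetilde K=\sum_n\chi_n\widetilde S_n,\qquad
B=\sum_{m,n}\chi_m\chi_nS_{mn},
\end{equation}
where
\begin{align*}
S_n&=\frac2k\sum_jb(j/k)^{q-1}\sin(j\xr)\sin((j+n)\xS)\,
e^{i(\beta_j\zr-\beta_{j+n}\zS)},\\
S_{mn}&=\frac{8\pi}k\sum_jb(j/k)^{2q-1}\sin((j+m)\xS)\sin((j+n)\xS)\,
e^{i(\beta_{j+m}+\beta_{j+n})\zS},
\end{align*}
and $\widetilde S_n$ is $S_n$ with $\zS$ replaced by $-\zS$. These sums do
not depend on the array. The next lemma says that only $S_0$ matters.

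\begin{lemma}\label{lem:osc}
For all $m$ and $n$,
\begin{equation}\label{eq:osc1}
|\widetilde S_n|+|S_{mn}|\lesssim\delta^{1/2}+(k\zS)^{-1/2},\qquad
|S_0|\lesssim\delta^{1/2}+|\eta|^{-1/2}.
\end{equation}
If $\zr,\zS\ge a$ and $n\ne0$, then
\begin{equation}\label{eq:osc2}
|S_n|\lesssim\delta^{1/2}+(|n|Z)^{-1/3}.
\end{equation}
\end{lemma}

The tool is van der Corput's inequality \cite[Theorem 5.9]{Tit}. If $f$ is
real and $C^2$, and $\mu\le|f''|\le2\mu$ on an interval $J$ with
$0<\mu\le1$, then
\begin{equation}\label{eq:vdc}
\sum_{j\in J}e^{if(j)}\lesssim|J|\mu^{1/2}+\mu^{-1/2}.
\end{equation}
We recall the classical argument. The increments $\Delta_j=f(j+1)-f(j)$ are
monotone and $\mu$-separated, and they meet $O(1+\mu|J|)$ periods
$[2\pi l,2\pi(l+1))$. In each period, $O(\mu^{-1/2})$ of them are within
$\mu^{1/2}$ of an endpoint. For the others, write
$e^{if(j)}=-\frac12(1+i\cot\frac{\Delta_j}2)(e^{if(j+1)}-e^{if(j)})$ and sum
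by parts. This gives $O(\mu^{-1/2})$ again, because the cotangent is
monotone and of that size.

\begin{proof}[Proof of Lemma \ref{lem:osc}]
Write the sines as exponentials. The powers of $b$ have total variation at
most $2$, so summation by parts removes them. It then suffices to bound
$W=k^{-1}|\sum_{j\in J}e^{if(j)}|$ for
\[
f(t)=z\beta(t+m)+z'\beta(t+n)+yt,\qquad 0<|z|,|z'|\le Z,
\]
uniformly in $y\in\R$ and in subintervals $J$ of the domain of $f$. We have
\[
f''(t)=-k^2\big(z\beta(t+m)^{-3}+z'\beta(t+n)^{-3}\big),\qquad
\int|f''|^{1/2}dt\lesssim\sqrt{kZ},
\]
since $b^{-3/2}$ is integrable. Moreover, $f''$ has at most $13$ intervals
of monotonicity. This is clear if $m=n$. Otherwise the zeros of $f'''$ are
roots of $z^2(t+m)^2\beta(t+n)^{10}-z'^2(t+n)^2\beta(t+m)^{10}$, a
polynomial of degree at most $12$ that is nonzero at $t=-m$.

Fix $\mu>0$. Split $J$ into the sets $\{|f''|<\mu\}$ and $\{|f''|\ge1\}$,
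and the dyadic level sets $\{2^l\mu\le|f''|<\min(2^{l+1}\mu,1)\}$, $l\ge0$.
Each is a union of $O(1)$ intervals. We count terms on the first two, noting
that the second has length at most $\int|f''|^{1/2}$. On the others we apply
\eqref{eq:vdc} and sum over $l$. This gives
\begin{equation}\label{eq:W}
kW\lesssim\sqrt{kZ}+\mu^{-1/2}+\big|\{|f''|<\mu\}\big| .
\end{equation}

If $zz'>0$ or $m=n$, then $|f''|\ge|z+z'|/k$. Taking this value for $\mu$
proves \eqref{eq:osc1}.

For \eqref{eq:osc2} we have $zz'<0$ and $r=|m-n|\in[1,2k]$, and by symmetry
we may assume $|z|=Z$. Then
\[
|f''|\ge\frac Zk\,|1-e^g|,\qquad
g(t)=\log|z'/z|+3\log\beta(t+m)-3\log\beta(t+n).
\]
Since $(\log\beta)''\le-k^{-2}$, we have $|g'|\ge3r/k^2$. Take
$\mu=(rZ)^{2/3}/(4k^2)$, so that $k\mu/Z\le1/2$. Then $|f''|<\mu$ implies
$|g|\le2k\mu/Z$. The last two terms of \eqref{eq:W} are therefore both
$O(k(rZ)^{-1/3})$.
\end{proof}

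We also need the usual comparison of a sum with an integral. For a function
$h$ on an interval $J\subset[-1,1]$, let $\|h\|$ be its supremum norm plus
its total variation. Then
\begin{equation}\label{eq:riemann}
\frac1k\sum_{j/k\in J}h(j/k)e^{ijy}=
\begin{cases}
\int_Jh(s)e^{ikys}ds+O(\|h\|/k),&|y|\le\pi,\\[2pt]
O(\|h\|/(kd)),&\operatorname{dist}(y,2\pi\Z)\ge d .
\end{cases}
\end{equation}
For $h=1$ this follows by summing the geometric series, because
$(e^{iy}-1)^{-1}-(iy)^{-1}$ is bounded on $[-\pi,\pi]$. Summation by parts
gives the general case. We use the first line for $y=\pm(\xr-\xS)$ and the
second for $y=\pm(\xr+\xS)$.

\subsection{Arrays with full aperture}

\begin{proposition}\label{prop:FA}
Let $\xr,\xS\in(0,a)$, $\zr,\zS\ge\lambda$ and $\delta\le1$. Then
\begin{equation}\label{eq:S0}
|S_0-F_q(\xi,\eta)|\lesssim\delta^{1/3},\qquad q=1,2,
\end{equation}
and
\[
\Big|\frac{\E[\I_{\rm FA}]}{P_1}-\Re\big(F_1(\xi,\eta)^2\big)\Big|
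\lesssim\delta^{1/3}+\frac{\delta^{1/2}+(\lambda/\zS)^{1/2}}\sigma .
\]
\end{proposition}

This is \cite[Proposition 5.1]{AGJ} with an error bound.

\begin{proof}
Let $h=b^{q-1}e^{i\eta b}$. The substitution $s=\sin\theta$ gives
$F_q=\int_{-1}^1h(s)\cos(\xi s)\,ds$, while
\[
S_0=\frac1k\sum_jh(j/k)\big[\cos j(\xr-\xS)-\cos j(\xr+\xS)\big].
\]
By \eqref{eq:riemann}, $|S_0-F_q|\lesssim(1+|\eta|)\delta$. This proves
\eqref{eq:S0} when $|\eta|\le\delta^{-2/3}$. It also shows that $S_0\to F_q$
as $k\to\infty$ with $\xi,\eta,\xr,\zr$ fixed, so \eqref{eq:osc1} implies
$|F_q|\lesssim|\eta|^{-1/2}$. When $|\eta|>\delta^{-2/3}$, both $S_0$ and
$F_q$ are thus $O(\delta^{1/3})$.

For the full array, $\chi_n=0$ for $n\ne0$. Hence $K=S_0$,
$\widetilde K=\widetilde S_0$ and $B=S_{00}$, and the second claim follows
from \eqref{eq:mean}, \eqref{eq:osc1} and \eqref{eq:S0}.
\end{proof}

\begin{remark}
With $a=\pi$ we have $\pi N\Phi=\sum_{j=1}^N(1-\cos2j\xs)/\beta_j$. Since
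$1/\beta_j$ increases, comparison with $\int_0^kdt/\beta=\pi/2$ and
summation by parts give $N\Phi=\frac12+O(1/(\beta_N\sin\xs))$. So if $\xs/a$
is fixed and the last mode stays away from cutoff, in the sense that
$a\beta_N\to\infty$, then
\[
P_1\sim\frac{\pi\omega^2\sigma_{\rm r}}{32\,k\,a^3},\qquad
P_2\sim\frac{\pi\omega^2\sigma_{\rm r}\,k\,(a_2-a_1)^2}{32\,a^5}.
\]
These are the amplitudes of \cite{AGJ} divided by $k$. The factor $1/k$ in
$\Phi\sim\pi/(2ka)$ is missing there.
\end{remark}

\subsection{Arrays with limited aperture}

\begin{theorem}\label{thm:LA}
Let $\sA$ be any subinterval of $(0,a)$. Let $\xr,\xS\in(0,a)$ and
$\zr,\zS\ge a$, and set
\[
\kappa=\frac{\delta^{1/4}\log N}\rho,\qquad
\gamma=\min\Big\{\Big(\frac a{\rho^2Z}\Big)^{1/3},\
\Big(\frac{Ra}Z\Big)^2\Big\}.
\]
If $\kappa\le1$ and $\gamma\le1$, then
\begin{equation}\label{eq:LA}
\Big|\frac{\E[\I_{\rm LA}]}{P_2}-\Re\big(F_2(\xi,\eta)^2\big)\Big|
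\lesssim\gamma+\kappa+\frac{\kappa^2}\sigma .
\end{equation}
\end{theorem}

The two small parameters express the two hypotheses of \eqref{eq:main}. For
a given geometry and a given $\sigma$, the terms in $\kappa$ vanish as
$(a_2-a_1)/\lambda\to\infty$. The remaining error $\gamma$ vanishes as
$\zr/a\to\infty$. The first expression for $\gamma$ makes this last
convergence uniform in the search point. The second makes it uniform in the
aperture, within any fixed number of wavelengths of the reflector.

\begin{proof}
Note that $\delta\le1$ and $(k\zS)^{-1}\lesssim\delta$. By \eqref{eq:chi},
\eqref{eq:expand}, \eqref{eq:osc1} and \eqref{eq:S0},
\[
|\widetilde K|\lesssim\delta^{1/2}\log N\le\rho\kappa,\quad
|B|\lesssim\delta^{1/2}\log^2N=\rho^2\kappa^2,\quad
|\chi_0S_0-\rho F_2|\lesssim\rho\kappa .
\]
In view of \eqref{eq:mean} and $|F_2|\le\pi/2$, it remains to show that
\begin{equation}\label{eq:goal}
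\sum_{n\ne0}|\chi_nS_n|\lesssim\rho(\gamma+\kappa).
\end{equation}

\emph{Arbitrary search points.} By \eqref{eq:osc2}, the sum in
\eqref{eq:goal} is at most a constant times
\[
\delta^{1/2}\log N+\sum_{n\ge1}\min(\rho,1/n)(nZ)^{-1/3}
\lesssim\rho\kappa+(\rho/Z)^{1/3}.
\]
This is \eqref{eq:goal} with the first expression for $\gamma$, and it
already proves \eqref{eq:main} for each fixed $\rho$.

\emph{Search points near the reflector.} If the minimum is given by the
second expression, then $R\le Z/\pi$, and hence $\zS\asymp Z$. We claim that
\begin{equation}\label{eq:near}
|S_n|\lesssim\frac{R^2}{n^2Z^2}+|n|\,\delta\log N,\qquad n\ne0 .
\end{equation}
Put $t=n/k=O(|n|\delta)$. We may assume $|t|\le1/4$, since $|S_n|\lesssim1$.
Let $J=[-1+2|t|,1-2|t|]$. The terms of $S_n$ with $j/k\notin J$ contribute
$O(|t|)$. For $s=j/k\in J$, the term is $1/k$ times
\[
h(s)e^{in\zS\psi(s)}
\big[\cos(\xi s-n\xS)-\cos\big(j(\xr+\xS)+n\xS\big)\big],
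\]
where $h=be^{i\eta b}$ and $\psi(s)=(b(s)-b(s+t))/t$. On $J$ we have
$b(s+\vartheta t)\asymp b(s)$ for $0\le\vartheta\le1$. Since $b''=-b^{-3}$,
it follows that
\[
\psi'=\int_0^1b(s+\vartheta t)^{-3}d\vartheta\asymp b^{-3},\qquad
|\psi''|\lesssim b^{-5},\qquad|\psi'''|\lesssim b^{-7}.
\]
In particular
$\|he^{in\zS\psi}\|\lesssim R+|n|Z\int_Jb^{-2}\lesssim|n|Z\log N$, and
\eqref{eq:riemann} gives
\[
S_n=\int_Jg_0\,e^{in\zS\psi}\,ds+O(|n|\delta\log N),\qquad
g_0(s)=h(s)\cos(\xi s-n\xS).
\]
Integrate by parts twice, with $g_1=(g_0/\psi')'$ and $g_2=(g_1/\psi')'$. We
have $|g_0^{(l)}|\lesssim R^lb^{1-2l}$ and
$|(1/\psi')^{(l)}|\lesssim b^{3-2l}$ for $l\le2$, so $|g_1|\lesssim R$ and
$|g_2|\lesssim R^2$. The first boundary term is $O(t^2)$, because
$|g_0/\psi'|\lesssim b^4$. The remaining terms are $O(R^2/(nZ)^2)$. This
proves \eqref{eq:near}.

Use \eqref{eq:near} for $|n|\le(\delta\log N)^{-3/4}$ and \eqref{eq:osc2}
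for larger $|n|$. With \eqref{eq:chi} we obtain
\[
\sum_{n\ne0}|\chi_nS_n|\lesssim
\rho\frac{R^2}{Z^2}+(\delta\log N)^{1/4}+\delta^{1/2}\log N
\lesssim\rho(\gamma+\kappa).\qedhere
\]
\end{proof}

\subsection{Limits of validity of the resolution formula}

The proof is now complete. This subsection only explains why a parameter
such as $\kappa$ has to appear in any precise version of \eqref{eq:main}.

\begin{proposition}\label{prop:sharp}
Fix $\sigma$, and let $\xS=\xr=a/2$ and $\zS=\zr=z$.

{\rm(i)} For any fixed $k$ and $\sA$, there is a sequence $z\to\infty$ along
which $\E[\I_{\rm LA}]/P_2\to0$.

{\rm(ii)} Fix any $z\ge a$. Let $\sA$ be centered, with $\rho=N^{-c}$ and
$1/4<c<1/2$. There is a sequence $k\to\infty$ along which
\[
\frac{\E[\I_{\rm LA}]}{P_2}\asymp\frac{\kappa^2}{\sigma\log^2N}
\longrightarrow\infty .
\]
\end{proposition}

In both cases $(a_2-a_1)/\lambda$ and $z/a$ can be arbitrarily large, and
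\eqref{eq:main} predicts the value $\pi^2/4$. Part (ii) shows that the last
term of \eqref{eq:LA} has the right dependence on $\rho$, $z/a$ and $N$,
apart from the logarithm. We do not claim that \eqref{eq:main} fails in
every configuration with large $\kappa$.

\begin{proof}
(i) By Dirichlet's theorem on simultaneous approximation, there is a
sequence $z\to\infty$ with $e^{i\beta_jz}\to1$ for all $j\le N$. Then
$\Im(u\otimes u)\to0$ uniformly in \eqref{eq:I}, while $\E[D_2\Cc_0]$ stays
bounded.

(ii) In this proof, the constants in $O(\cdot)$ may depend on $z$. Let
$u_n=(-i\partial_z)^nu$, so that $v=u_1$, and let
$r_m(y)=(z^2+(y-m\pi)^2)^{1/2}$. The method of images gives
\[
u\Big(\frac\pi2+y\Big)
=\sum_{m\in\Z}(-1)^m\frac{ikz}{2r_m}H_1^{(1)}(kr_m)+O(1).
\]
The remainder consists of the evanescent modes, and its first three
$z$-derivatives are also $O(1)$. The large-argument expansion of the Hankel
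function and of its derivatives then yields, for $0\le n\le3$,
\begin{equation}\label{eq:rays}
u_n\Big(\frac\pi2+y\Big)=\frac{k^{n+1/2}e^{-i\pi/4}}{\sqrt{2\pi}}
\sum_{m\in\Z}(-1)^m\frac{z^{n+1}}{r_m^{n+3/2}}e^{ikr_m}+O(k^n).
\end{equation}
Thus $u_n=O(k^{n+1/2})$, and $K$ and $\widetilde K$ are $O(\rho)$.

To evaluate $B$, let
$\Lambda=\sum_{j=1}^N\beta_j^3\,\phi_j\otimes\phi_j$. The second differences
of $(k^2-j^2)_+^{3/2}$ have absolute sum $O(k^2)$, so two summations by
parts give $|\Lambda(x,x')|\lesssim\min(k^4,k^2|x-x'|^{-2})$. Since
$\int_0^\pi\Lambda(x,x')u(x')\,dx'=u_3(x)$, we find
\[
\frac{k^4B}{8\pi^2}=\iint_{\sA^2}\Lambda\,(u\otimes u)
=\int_\sA u_0u_3+O(k^3\log k).
\]
Inserting \eqref{eq:rays} and using $\rho\to0$, we get
\[
\sqrt k\,B=-4\pi i\sum_{l,m\in\Z}(-1)^{l+m}\sqrt k
\int_{|y|<\pi\rho/2}\frac{z^5e^{ik(r_l+r_m)}}{r_l^{3/2}r_m^{9/2}}\,dy+o(1).
\]
Put $\ell_m=r_m(0)$, and note that $(r_l+r_m)''\ge z^2/r_m^3$. An
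oscillatory integral with amplitude $h$ and phase $f$ satisfying $f''\ge\mu$
is $O(\|h\|\mu^{-1/2})$ \cite[Chapter VIII, \S1]{Stein}. So the $(l,m)$ term
is $O(\ell_l^{-3/2}\ell_m^{-3})$, and we may let $k\to\infty$ term by term.
If $l\ne-m$, the phase is not stationary near $y=0$ and the term tends to
zero. If $l=-m$, the stationary phase formula applies at $y=0$, because
$k\rho^2\to\infty$. Hence
\[
\sqrt k\,B=4\pi^{3/2}e^{-i\pi/4}
\sum_{m\in\Z}z^4\ell_m^{-9/2}e^{2ik\ell_m}+o(1).
\]
Dirichlet's theorem provides nonintegers $k\to\infty$ with
$e^{2ik\ell_m}\to1$ for every $m$. Since
$\sum_mz^4\ell_m^{-9/2}\asymp\sqrt z$, along this sequence $-\Im B$ is
eventually positive and $\asymp\sqrt{z/k}\asymp\delta^{1/2}$. The claim now
follows from \eqref{eq:mean}.
\end{proof}

%%%%%%%%%%%%%%%
\section{Stability Analysis}\label{sec:stab}

The fluctuations of the image are computed in \cite{AGJ} for the full array.
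Formula \eqref{eq:I} leads to the same qualitative conclusions for any
array. We have $\Im(u\otimes u)=\Re u\otimes\Im u+\Im u\otimes\Re u$, and
$p_{\rm s}$ depends on $w$ only through $p_{\rm p}(\xr,\zr)$. So $\I_q$ is a
Hermitian form in three linear functions of $w$:
\[
\I_q=w^*Qw,\qquad Q=Q^*\text{ deterministic},\qquad
\operatorname{rank}Q\le3 .
\]

Fix $\alpha\in(1,2)$, and let $w^\Omega$ be the vector $w$ at frequency
$\omega+\eps^\alpha\Omega$. It satisfies \eqref{eq:equi} as well. The
fourth-order moments of the transfer matrix in
\cite[Section 20.9.3]{FGPS} and \cite[Section 8.4]{GP07} give
\begin{align}
\E[\overline{w_j}w_l\overline{w_m}w_n]
&=\frac{\Phi^2}{16}\,\frac N{N+1}
(\delta_{jl}\delta_{mn}+\delta_{jn}\delta_{ml}),\label{eq:four1}\\
\E\big[\overline{w_j^\Omega}w_l^\Omega\,
\overline{w_m^{\Omega'}}w_n^{\Omega'}\big]
&=\frac{\Phi^2}{16}\,\delta_{jl}\delta_{mn},\qquad\Omega\ne\Omega'.
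\label{eq:four2}
\end{align}

\subsection{Time-harmonic source}

By \eqref{eq:equi} and \eqref{eq:four1},
\[
\E[\I_q]=\frac\Phi4\tr Q,\qquad
\E[\I_q^2]=\frac{\Phi^2}{16}\,\frac N{N+1}\big((\tr Q)^2+\tr Q^2\big).
\]
The rank bound implies $(\tr Q)^2\le3\tr Q^2$, and therefore
\[
\operatorname{Var}(\I_q)\ge\frac{N-3}{3(N+1)}\,\E[\I_q]^2 .
\]
For large $N$, a single-frequency image thus has fluctuations at least
comparable to its mean, for every aperture.

\subsection{Broadband source}

Let the source emit $f_0(\eps^\alpha t)e^{-i\omega t}$, where $\hat f_0$ has
compact support and $\int|f_0|^2=1$. The cross correlation is now integrated
over all times, and we denote by $\I_q^{\rm b}$ the resulting image
multiplied by $\eps^\alpha$. The coefficients in \eqref{eq:primary} and
\eqref{eq:secondary} other than $w$ are smooth in the frequency, and
$|w^\Omega|$ is bounded by unitarity. Plancherel's identity therefore gives
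\[
\I_q^{\rm b}=\frac1{2\pi}\int|\hat f_0(\Omega)|^2\,
(w^\Omega)^*Qw^\Omega\,d\Omega+o(1)
\]
as $\eps\to0$, uniformly in the realization. We apply \eqref{eq:equi} and
\eqref{eq:four2} under the integrals, by dominated convergence. The diagonal
$\Omega=\Omega'$ has measure zero, so
\[
\E[\I_q^{\rm b}]=\frac\Phi4\tr Q=\E[\I_q],\qquad
\E\big[|\I_q^{\rm b}-\E[\I_q]|^2\big]=0 .
\]
The broadband image therefore converges in mean square to the deterministic
image described by Proposition \ref{prop:FA} and Theorem \ref{thm:LA}.

%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:concl}

The array enters the mean image only through its Fourier coefficients
$\chi_n$. Propagation over many widths of the guide suppresses the
contribution of each of them except $\chi_0=\rho$. A limited array thus
produces the same focal spot as a full one, with its height multiplied by
$\rho^2$, and a broadband source makes this spot statistically stable. As
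the aperture shrinks, the peak can eventually sink below the background of
the primary field. For a fixed range and reflector strength, the relative
aperture at which this first becomes possible is $N^{-1/4}$, up to a
logarithm.

\end{document}
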